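# How much common noise can replace monotonicity in mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study forward-backward systems and master equations of mean field games driven by an arbitrary additive Gaussian common noise, in the presence of an endogenous variable and without any monotonicity. We attach an explicit series to the noise and show that, up to universal constants, its sum is the horizon up to which all such systems are well posed. In particular, the noise restores uniqueness for all bounded Lipschitz data if and only if this series diverges. For a population made of sectors hit by independent shocks, the criterion is a Carleman condition on the masses of the sectors.

## 1. Introduction

### 1.1. General introduction

The long time theory of mean field games (MFG) rests mostly on monotonicity, in either the flat sense [5, 18] or the displacement sense [16]. Bertucci and Meynard [3] extended both regimes to games containing an endogenous variable, that is, an aggregate factor whose drift depends on the population. They need a joint monotonicity of the game and of this drift, which is a strong requirement.

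The main alternative to monotonicity is regularization by the common noise itself. In finite dimension, non-degenerate forward-backward systems with bounded Lipschitz data are globally well posed [7, 22]. This gives uniqueness for linear-quadratic games [14, 19], and a related mechanism works on finite state spaces [1].

In infinite dimension, the results known to us concern particular noises. Delarue [8] forces the population by a heat equation with space-time white noise. Delarue and Ouknine [12] use a coloured and reflected version of that equation. Linear-quadratic games with a Hilbert-valued common noise are studied in [21]. With a major player, a large volatility helps when it is combined with monotonicity [11, 23]. None of these works characterizes the noises that restore uniqueness.

We give such a characterization for additive Gaussian noises. It has two consequences which may be unexpected. First, a noise acting on every direction of the population may fail to regularize. Second, the Girsanov condition, under which the controlled drift lies in the Cameron–Martin space, can be weakened, but only by a logarithm.

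### 1.2. Setting and motivation

Consider a continuum of players whose types $\omega$ are distributed according to a standard probability space $(\mathbb I,\lambda)$. Let $X_t(\omega)$ be the mean state of the players of type $\omega$. Let $\theta_t$ be an endogenous variable, and set $Z=(X,\theta)$. A player of type $\omega$ solves
$$
\begin{gathered}
\sup_\alpha\ \mathbb E\Big[x_T\,W_0(Z_T)(\omega)+\int_0^T\big(x_t\,G(Z_t)(\omega)-\tfrac12\alpha_t^2\big)dt\Big],\\
dx_t=\beta(t,\omega)\alpha_t\,dt+\sqrt{2\sigma_x}\,dB_t+dN_t(\omega).
\end{gathered}\tag{1.1}
$$
Here $B$ is idiosyncratic, and the common noise $N$ is a Wiener process with values in $L^1(\mathbb I)$. The optimal control is $\beta(t,\omega)Y_t(\omega)$, with $Y$ as below. Equilibria are therefore the solutions, for $F=\beta^2y$, of
$$
\begin{cases}
dX_t=F(t,Z_t,Y_t)\,dt+dN_t,\\
d\theta_t=b(t,Z_t)\,dt+dN^\theta_t,\\
Y_t=\mathbb E_t\big[W_0(Z_T)+\int_t^TG(s,Z_s,Y_s)\,ds\big].
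\end{cases}\tag{1.2}
$$
Writing $\mathcal L$ for the generator of $(N,N^\theta)$, the associated master equation is
$$
\partial_tW+D_xW\cdot F(t,z,W)+D_\theta W\cdot b(t,z)+\mathcal LW+G(t,z,W)=0,\qquad W(T,\cdot)=W_0.\tag{1.3}
$$

As in [3, Section 4], we study these equations for general coefficients. The state $X$ lives in a separable Banach space $E$, and $N\not\equiv0$ is any $E$-valued Wiener process, with Cameron–Martin space $H$. The noise $N^\theta$ is independent of $N$ and may vanish. The directions in which the players can push $X$ form a normed space $D\subset E$, with $\|\cdot\|_E\le\|\cdot\|_D$. In (1.1), $E=L^1$ and $D=L^\infty$.

With $\mathcal B$ denoting closed unit balls, we define
$$
\mathcal E(\delta)=\inf\big\{K\ge0:\ \mathcal B_D\subset\sqrt K\,\mathcal B_H+\delta\,\mathcal B_E\big\}\in[0,\infty],
\qquad
\mathcal T=\sum_{n\ge0}\frac1{1+\mathcal E(2^{-n})}.\tag{1.4}
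$$
One may think of $1/\mathcal E(\delta)$ as the time during which the noise hides a collective move from an observer of precision $\delta$. Our main results are the following.

- If $\mathcal T=\infty$, then (1.2) and (1.3) are well posed for all bounded Lipschitz data and all horizons. In general, they are well posed for data of unit size when $T<\mathcal T/32$ (Theorem 3.3).
- If $\mathcal T<\infty$, then on every horizon some bounded Lipschitz data give two strong solutions of (1.2). These data can be taken of unit size when $T\ge C_0\mathcal T$, where $C_0$ is universal (Theorem 4.5).
- Suppose the population consists of sectors of masses $w_1\ge w_2\ge\cdots$, hit by independent shocks of equal volatility. Then, even with a nonlinear dependence on the player's own state, uniqueness holds for all data if and only if
$$
\sum_{k\ge1}\frac1{k^2}\log\frac1{\sum_{i>k}w_i}=\infty
$$
(Theorem 5.3 and Corollary 5.4).

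The endogenous variable plays a role in the converse statements, where it carries no noise of its own. At the exact threshold we take it infinite dimensional. A scalar one suffices as soon as the series converges with an extra factor $\log n$ (Theorem 4.6). None is needed when $D=E$ is an infinite dimensional Hilbert space (Proposition 4.7). We do not determine the threshold for general systems without $\theta$, and we do not treat multiplicative noises.

### 1.3. Organization of the paper

Section 2 presents the notion of solution and its local theory. Section 3 proves that the criterion is sufficient, and Section 4 that it is necessary. Section 5 returns to games and computes the criterion in examples.

### 1.4. Notation

- $\Theta$ and $\mathbb Y$ are the separable Banach spaces in which $\theta$ and $Y$ take their values. They are part of the data, as is $N^\theta$.
- For $z=(x,\theta)$, $\|z\|=\|x\|+\|\theta\|$. We write $\mathbf b=(F,b)$ and $\mathbf N=(N,N^\theta)$.
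- Given a field $W$, we set $\mathbf b^W(t,z)=\mathbf b(t,z,W(t,z))$, and define $G^W$ likewise.
- $\mathbb E_t$ is the conditional expectation given $\mathcal F_t$.
- For $\ell\in E^*$, $\sigma(\ell)^2=\mathbb E\langle\ell,N_1\rangle^2$.
- $\mathcal E_n=\mathcal E(2^{-n})$. This sequence is nondecreasing and $\mathcal E_0=0$, so $\mathcal T\ge1$.

### 1.5. Preliminaries

We use two classical facts [4, 6]. The first is that $\mathcal B_H$ is compact in $E$, with $\sup_{\kappa\in\mathcal B_H}\langle\ell,\kappa\rangle=\sigma(\ell)$. The second is Girsanov's theorem, combined with Pinsker's inequality.

**Proposition 1.1.** *Let $\kappa$ be a progressive process on $[t,s]$ with $|\kappa|_H\le R$. There is a probability $\mathbb Q\sim\mathbb P$ under which $(N+\int_t^\cdot\kappa\,dr,N^\theta)$ is a Wiener process with the law of $\mathbf N$, and*
$$\mathbb E\,|d\mathbb Q/d\mathbb P-1|\le R\sqrt{s-t}.$$

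## 2. Notion of solution

### 2.1. Lipschitz solutions

**Hypothesis 2.1.** *The coefficients are Borel and $\mathbf b(\cdot,0,0)$ is bounded. For some $\Lambda,M\ge1$, the maps $\mathbf b(t,\cdot,\cdot)$, $G(t,\cdot,\cdot)$ and $W_0$ are $\Lambda$-Lipschitz for the norm $\|z\|+\|y\|$, and*
$$\|W_0\|_\infty+T\|G\|_\infty\le M.$$

Boundedness cannot be dropped, since additive noise has no effect on the Riccati equation of a linear system.

A *solution* of (1.2) may be defined on any filtered probability space on which $\mathbf N$ is a Wiener process, so additional randomness is allowed. It is *strong* if it is adapted to $\mathbf N$. For (1.3) we use the notion of [2, 3], which is that of a decoupling field [15].

**Definition 2.2.** A *Lipschitz solution* of (1.3) on $[t_0,T]$ is a bounded Borel map $W$, Lipschitz in $z$ uniformly in time, such that for all $(t,z)$,
$$
W(t,z)=\mathbb E\Big[W_0(Z_T)+\int_t^TG^W(r,Z_r)\,dr\Big],\qquad dZ_r=\mathbf b^W(r,Z_r)\,dr+d\mathbf N_r,\quad Z_t=z.
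$$
We call $Z$ the characteristic issued from $(t,z)$.

By the Markov property, $W(r,Z_r)+\int_t^rG^W$ is a martingale along characteristics.

### 2.2. Basic properties

We first measure the effect of an error in the drift.

**Lemma 2.3.** *Assume Hypothesis 2.1 and let $W$ be a Lipschitz solution on $[t,T]$. Let $p,q$ be continuous seminorms with $q(W(r,z)-W(r,z'))\le p(z-z')$ for $r\in[t,s]$. If $dZ_r=(\mathbf b^W(r,Z_r)+e_r)\,dr+d\mathbf N_r$, with $e$ bounded and progressive, then*
$$
q\Big(W(t,Z_t)-\mathbb E_t\Big[W(s,Z_s)+\int_t^sG^W(r,Z_r)\,dr\Big]\Big)\le\mathbb E_t\int_t^sp(e_r)\,dr.
$$

*Proof.* Divide $[t,s]$ into intervals $[u,u+\eta]$. On each of them, let $Z'$ be the characteristic issued from $(u,Z_u)$ and driven by the same noise. Grönwall's lemma gives $\|Z-Z'\|=O(\eta)$, and hence
$$Z_{u+\eta}-Z'_{u+\eta}=\int_u^{u+\eta}e_r\,dr+O(\eta^2),$$
with deterministic constants. The martingale property along $Z'$ then gives the claim on $[u,u+\eta]$, up to an error $O(\eta^2)$. We sum these estimates and let $\eta\to0$. ∎

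**Proposition 2.4.** *Assume Hypothesis 2.1.*

1. *A Lipschitz solution on $[s,T]$ with $\operatorname{Lip}W(s)\le L$ extends to $[(s-\tau)^+,T]$, where $\tau=1/(4\Lambda(L+1))$. Its Lipschitz constant on the new interval is at most $2L+1$.*
2. *If $W$ is a Lipschitz solution on $[t_0,T]$, every solution of (1.2) on this interval satisfies $Y_t=W(t,Z_t)$. Hence $W$ is unique, and for each initial state (1.2) has exactly one solution, which is strong.*
3. *Either there is a Lipschitz solution on $[0,T]$, or its Lipschitz constant blows up as $t$ decreases to some $t_*\in[0,T)$.*

*Proof.* (1) Consider bounded fields $V$ that are $(2L+1)$-Lipschitz in $z$. Set
$$\Psi V(t,z)=\mathbb E\Big[W(s,Z_s)+\int_t^sG^V(r,Z_r)\,dr\Big],$$
where $Z$ has drift $\mathbf b^V$. Both $\mathbf b^V$ and $G^V$ are $1/(2\tau)$-Lipschitz. It follows that
$$\operatorname{Lip}\Psi V\le(L+\tfrac12)e^{1/2}\le2L+1$$
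and
$$\|\Psi V-\Psi V'\|_\infty\le(2L+2)\Lambda\tau\|V-V'\|_\infty=\tfrac12\|V-V'\|_\infty.$$
The fixed point of $\Psi$ is the required extension.

(2) Lemma 2.3 with $e=\mathbf b(\cdot,Z,Y)-\mathbf b^W(\cdot,Z)$ gives
$$\|W(t,Z_t)-Y_t\|\le C\,\mathbb E_t\int_t^T\|W(r,Z_r)-Y_r\|\,dr.$$
By Grönwall's lemma, $Y=W(\cdot,Z)$. Thus $Z$ solves an equation with Lipschitz drift.

(3) This follows from (1) and (2). ∎

## 3. Wellposedness without monotonicity

### 3.1. Propagation of the Lipschitz bound

**Hypothesis 3.1.** *Hypothesis 2.1 holds, and*
$$\|F(t,z,y)-F(t,z,y')\|_D\le\Lambda\|y-y'\|.$$
*The data are called normalized if $\Lambda=M=1$.*

Only the dependence of $F$ on $y$ is required to lie in $D$. For a Lipschitz solution $W$, set
$$L(t)=1+\sup_{r\in[t,T]}\operatorname{Lip}W(r).$$

To estimate $L$, we translate a characteristic by a constant vector. The noise absorbs most of the resulting error in the drift, and Lemma 2.3 handles the rest. This is a generalized coupling in the spirit of [17]. For the use of Girsanov's theorem in forward-backward systems, see [8, 20].

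**Lemma 3.2.** *Under Hypothesis 3.1, let $s=t+\tau\le T$ and let $\delta>0$ satisfy $\mathcal E(\delta)<\infty$. Then*
$$
L(t)\le L(s)+\Lambda L(t)\Big(2\tau+2\delta L(t)\tau+M\sqrt{\mathcal E(\delta)\tau}\Big).\tag{3.1}
$$

*Proof.* Write $L=L(t)$. Every point of $\mathcal B_D$ lies within distance $\delta$ of the compact set $\sqrt{\mathcal E(\delta)}\,\mathcal B_H$. Choosing a nearest point in a finite $\delta$-net of this set, we obtain a Borel map $\pi$ such that
$$|\pi(f)|_H^2\le\mathcal E(\delta),\qquad\|f-\pi(f)\|_E\le2\delta\qquad\text{for }f\in\mathcal B_D.$$

Let $Z$ be the characteristic issued from $(t,z)$, and let $\tilde Z=Z+\xi$. We can write
$$\mathbf b^W(r,Z_r)-\mathbf b^W(r,\tilde Z_r)=e^0_r+(\Delta_r,0),$$
where $\|e^0_r\|\le\Lambda\|\xi\|$ and
$$\Delta_r=F(r,\tilde Z_r,W(r,Z_r))-F(r,\tilde Z_r,W(r,\tilde Z_r)),\qquad\|\Delta_r\|_D\le\Lambda L\|\xi\|.$$
Splitting $\Delta$ by means of $\pi$, we get
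$$d\tilde Z_r=\big(\mathbf b^W(r,\tilde Z_r)+e_r\big)dr+\big(d\mathbf N_r+(\kappa_r,0)\,dr\big),$$
with
$$|\kappa_r|_H\le\Lambda L\sqrt{\mathcal E(\delta)}\,\|\xi\|,\qquad\|e_r\|\le\Lambda(1+2\delta L)\|\xi\|.$$

Let $\mathbb Q$ be given by Proposition 1.1. Set $\Xi=W(s,Z_s)+\int_t^sG^W(r,Z_r)\,dr$, and define $\tilde\Xi$ in the same way from $\tilde Z$. We have $W(t,z)=\mathbb E\,\Xi$ and $\|\Xi\|\le M$. Moreover,
$$
\begin{aligned}
\|W(t,z+\xi)-\mathbb E^{\mathbb Q}\tilde\Xi\|&\le\Lambda L(1+2\delta L)\tau\|\xi\|&&\text{by Lemma 2.3 under }\mathbb Q,\\
\|\tilde\Xi-\Xi\|&\le(L(s)-1+\Lambda L\tau)\|\xi\|,\\
\|\mathbb E^{\mathbb Q}\Xi-\mathbb E\,\Xi\|&\le M\Lambda L\sqrt{\mathcal E(\delta)\tau}\,\|\xi\|&&\text{by Proposition 1.1.}
\end{aligned}
$$
Adding these bounds shows that $1+\operatorname{Lip}W(t)$ is at most the right side of (3.1). The same bound holds for every starting time in $[t,s]$. ∎

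### 3.2. Existence of global Lipschitz solutions

**Theorem 3.3.** *Assume Hypothesis 3.1. Suppose either that $\mathcal T=\infty$, or that the data are normalized and $T<\mathcal T/32$. Then (1.3) has a unique Lipschitz solution on $[0,T]$. For each initial state, (1.2) has exactly one solution, and it is strong.*

*Proof.* Suppose that $L$ blows up at some $t_*\ge0$. By (3.1) with $\delta=1$, $L$ is continuous on $(t_*,T]$. For each $n$ with $2^n\ge1+\Lambda$, we can therefore choose $t_n$ such that $L(t_n)=2^n$.

Apply (3.1) on $[t_{n+1},t_n]$, with $\delta=2^{-n-1}$ and $\tau=t_n-t_{n+1}$. This gives
$$\tfrac12\le\Lambda\big(4\tau+M\sqrt{\mathcal E_{n+1}\tau}\big),$$
and hence
$$t_n-t_{n+1}\ge\frac1{16\Lambda^2M^2(1+\mathcal E_{n+1})}.$$
The last inequality is trivially true if $\mathcal E_{n+1}=\infty$. Summing over $n$ shows that $\mathcal T<\infty$.

For normalized data, the sum starts at $n=1$ and gives $T\ge(\mathcal T-2)/16$. Proposition 2.4(1) also gives $T\ge1/8$. Averaging these two bounds, $T\ge\mathcal T/32$.

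Blow-up is thus excluded in both cases, and Proposition 2.4 concludes the proof. ∎

## 4. Loss of uniqueness

We now build games in which infinitely many coordination problems accumulate at time $0$. The earlier a problem is played, the smaller its direct effect on the terminal reward. The later problems amplify this effect enough for all the players to care about it.

### 4.1. One step of coordination

A *$(\delta,K)$-probe* is a pair $(f,\ell)\in\mathcal B_D\times\mathcal B_{E^*}$ such that
$$\sigma(\ell)>0,\qquad\langle\ell,f\rangle\ge\max\big(\delta,\sqrt K\,\sigma(\ell)\big).$$

**Lemma 4.1.** *If $\mathcal E(2\delta)>4K$, there is a $(\delta,K)$-probe. If $D=L^\infty(\mathbb I)$, one can take $f\ge0$.*

*Proof.* Some $f\in\mathcal B_D$ lies outside the closed convex set $2\sqrt K\mathcal B_H+2\delta\mathcal B_E$. The Hahn–Banach theorem gives $\ell$ of norm one with
$$\langle\ell,f\rangle>2\sqrt K\sigma(\ell)+2\delta.$$
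Since $\sigma$ is a nonzero continuous seminorm, a small perturbation of $\ell$ within $\mathcal B_{E^*}$ ensures $\sigma(\ell)>0$. When $D=L^\infty$, one of the pairs $(f^+,\ell)$ and $(f^-,-\ell)$ retains at least half of $\langle\ell,f\rangle$. ∎

Along a probe, the game reduces to a viscous Burgers equation, as in [9]. For $\nu>0$ and a Lipschitz function $h:\mathbb R\to[-1,1]$, put $\hat h(z)=\int_0^zh$. Let $\mu$ be the probability with density proportional to $\exp\big((\hat h(z)-z^2/2)/\nu^2\big)$, and define
$$\mathcal S_\nu[h]=\int h\,d\mu=\int z\,\mu(dz).$$
The two integrals agree by integration by parts.

The operator $\mathcal S_\nu$ preserves constants and satisfies $\mathcal S_\nu[-h(-\cdot)]=-\mathcal S_\nu[h]$. Its derivative in a direction $\dot h$ is $\nu^{-2}\operatorname{Cov}_\mu(z,\int_0^z\dot h)$. It is therefore order preserving, and Lipschitz for the uniform norm.

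**Lemma 4.2.** *Let $B$ be a real Brownian motion. Suppose that $\zeta_u=\int_0^uY_r\,dr+\nu B_u$ and $Y_u=\mathbb E_u[h(\zeta_1)]$ on $[0,1]$. Then $Y_0=\mathcal S_\nu[h]$. The function $h$ may depend on an $\mathcal F_0$-measurable parameter, provided its Lipschitz constant is bounded.*

*Proof.* The Cole–Hopf function
$$U(u,z)=\nu^2\partial_z\log\mathbb E\exp\big(\hat h(z+\nu B_{1-u})/\nu^2\big)$$
solves $\partial_uU+U\partial_zU+\frac{\nu^2}2\partial_z^2U=0$ with $U(1,\cdot)=h$. It satisfies $|\partial_zU|\le\operatorname{Lip}h+\nu^{-2}$. By Itô's formula,
$$U(u,\zeta_u)-Y_u=\mathbb E_u\int_u^1\partial_zU(r,\zeta_r)\,\big(U(r,\zeta_r)-Y_r\big)\,dr.$$
Grönwall's lemma gives $Y_0=U(0,0)=\mathcal S_\nu[h]$. ∎

The next estimate provides the amplification.

**Lemma 4.3.** *Let $h$ be nondecreasing, with even part $h^e\ge0$. Suppose that its odd part satisfies $h^o\ge a\ge\frac12$ on $[\frac1{16},\infty)$. Then*
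$$
\mathcal S_\nu[h]\ge a\big(1-e^{-1/(16\nu^2)}\big)\tanh\Big(\frac1{\nu^2}\int_0^{1/16}h^e\Big).
$$

*Proof.* For $z\ge0$, set $R(z)=\int_0^zh^e$ and $P(z)=\int_0^zh^o-z^2/2$. Under $\mu$, the density of $|z|$ is proportional to $e^{P/\nu^2}\cosh(R/\nu^2)$. The conditional mean of $h$ given $|z|$ is
$$h^e+h^o\tanh(R/\nu^2).$$
This is nonnegative, and it is at least $a\tanh(R(\frac1{16})/\nu^2)$ when $|z|\ge\frac1{16}$.

For $z\in[0,\frac1{16}]$ we have
$$P(z+\tfrac12)-P(z)\ge\tfrac7{32}-\tfrac1{32}-\tfrac18=\tfrac1{16}.$$
As $R$ is nondecreasing, translation by $\frac12$ gives $\mu(|z|\le\frac1{16})\le e^{-1/(16\nu^2)}$. ∎

### 4.2. A cascade of steps

Take probes $(f_k,\ell_k)_{k\ge1}$ and durations $\tau_k>0$ with $\sum\tau_k\le T$. Set
$$t_k=\sum_{l>k}\tau_l,\qquad s_k=\langle\ell_k,f_k\rangle,\qquad\nu_k^2=\frac{3\sigma(\ell_k)^2}{\tau_ks_k^2},\qquad\rho_k=\frac{\tau_k^2s_k}6,$$
and assume that $\nu_k\le1$. Step $k$ takes place on $[t_k,t_{k-1}]$, so **larger indices correspond to earlier times**.

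Let $c_k$ be the symmetric tent function of height one on this interval. We choose
$$F(t,y)=y\sum_kc_k(t)f_k,\qquad G=0,\qquad N^\theta=0,\qquad Z_0=0.\tag{4.1}$$
For a progressive process $Y$ with values in $[-1,1]$, the outcome of step $k$ is
$$
\zeta_k[Y]=\frac3{\tau_ks_k}\int c_k\,d\langle\ell_k,X\rangle=\frac3{\tau_k}\int c_k^2\,Y\,dt+\nu_k\gamma_k.\tag{4.2}
$$
Here $\int c_k^2=\tau_k/3$, and the $\gamma_k$ are independent standard Gaussian variables which do not depend on $Y$.

An endogenous variable can record this outcome. Indeed, the map
$$b_k(t,x)=-\tfrac{\tau_k}2c_k'(t)\langle\ell_k,x\rangle$$
is $1$-Lipschitz and vanishes outside step $k$. An integration by parts gives
$$\int_0^Tb_k(t,X_t)\,dt=\rho_k\,\zeta_k[Y].\tag{4.3}$$

Now let $g(\zeta_1,\zeta_2,\dots)$ be an odd function with values in $[-1,1]$, nondecreasing in each variable. Assume it is Lipschitz for a norm $\sum\alpha_k|\zeta_k|$ with $\sum\alpha_k<\infty$. Define
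$$g_0=g,\qquad g_k(\zeta_{k+1},\zeta_{k+2},\dots)=\mathcal S_{\nu_k}\big[g_{k-1}(\,\cdot\,,\zeta_{k+1},\zeta_{k+2},\dots)\big].$$
Each $g_k$ is again odd, nondecreasing, Lipschitz and bounded by one. Finally, set $\bar\zeta_k=1+\nu_k\gamma_k$.

**Lemma 4.4.** *Suppose that $\mathbb E\,g_n(\bar\zeta_{n+1},\bar\zeta_{n+2},\dots)\ge\frac14$ for infinitely many $n$. Then the equation*
$$Y_t=\mathbb E_t\big[g(\zeta[Y])\big]\tag{4.4}$$
*has two solutions adapted to $N$, one with $Y_0\ge\frac14$ and one with $Y_0\le-\frac14$.*

*Proof.* We use the monotone iteration of games with complementarities, see [13]. Work in the filtration of $N$, and let $\Gamma(Y)$ denote the right side of (4.4). The map $\Gamma$ is order preserving, and continuous under bounded almost everywhere convergence.

Let $\Gamma_n(Y)$ be equal to $1$ on $[0,t_n)$ and to $\Gamma(Y)$ on $[t_n,T]$. Starting from the constant $1$, the iterates of $\Gamma_n$ decrease to a fixed point $Y^n$. Since $\Gamma_{n+1}\le\Gamma_n$, the processes $Y^n$ decrease to a solution $Y$ of (4.4).

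We have $Y^n_{t_0}=g(\zeta[Y^n])$. For $k=1,\dots,n$ in turn, apply Lemma 4.2 on step $k$, with the clock $u=3\tau_k^{-1}\int_{t_k}^tc_k^2$. This gives
$$Y^n_{t_k}=g_k\big(\zeta_{k+1}[Y^n],\zeta_{k+2}[Y^n],\dots\big).$$
Since $\zeta_k[Y^n]=\bar\zeta_k$ for $k>n$, we obtain
$$Y_0=\lim_n\mathbb E\,g(\zeta[Y^n])=\lim_n\mathbb E\,g_n(\bar\zeta_{n+1},\dots)\ge\tfrac14.$$
Write $Y=\mathcal Y(N)$. As $g$ is odd, $-\mathcal Y(-N)$ is a second solution. ∎

### 4.3. Necessity of the criterion

**Theorem 4.5.** *There is a universal constant $C_0$ with the following property. If $\mathcal T<\infty$ and $T\ge C_0\mathcal T$, there are normalized data satisfying Hypothesis 3.1 for which (1.2) has two strong solutions issued from $0$, with different laws. One can take $\mathbb Y=\mathbb R$ and $\Theta=\ell^1(\mathbb N)$. Without the normalization, such data exist for every $T>0$.*

By Proposition 2.4, the master equation then has no Lipschitz solution on $[0,T]$.

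*Proof.* *Step 1: choice of the steps.* Let $m\ge1$ be the first index with $\mathcal E_m\ge5$. Then $m\le6\mathcal T$. Put $m_j=2^jm$ for $j\ge0$, and
$$K_j=\min(\mathcal E_{m_j}/5,\,2^{m_j})\qquad\text{for }j\ge1.$$

We group the steps into blocks $k_{j-1}<k\le k_j$, where $k_0=0$ and $k_j-k_{j-1}=6m_j+1$. All the steps of block $j$ use the same $(2^{-m_j-1},K_j)$-probe, given by Lemma 4.1. Their duration is $2^{12}/K_j$, except for step $k_j$, which lasts $2^{12}j/K_j$. For $k$ in block $j$, we then have
$$\nu_k^{-2}\ge2^{10},\qquad\nu_{k_j}^{-2}\ge2^{10}j,\qquad\rho_k\ge2^{-3m_j}.\tag{4.5}$$

Since $\mathcal E_n$ is nondecreasing, $m_j/\mathcal E_{m_j}\le2\sum_{m_{j-1}<n\le m_j}1/\mathcal E_n$. The total duration therefore satisfies
$$t_0\le7\cdot2^{12}\sum_{j\ge1}\frac{m_j}{K_j}\le C\,\mathcal T,$$
with $C$ universal.

*Step 2: the reward.* Let $\psi$ be the odd function equal to $0$ on $[0,\frac1{32}]$, equal to $1$ on $[\frac1{16},\infty)$, and affine in between. For $o\in[-1,1]$, set
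$$J_z(o)=\psi(z)+(1-|\psi(z)|)\,o\in[-1,1].$$
This function of $(z,o)$ is odd and nondecreasing. It is $64$-Lipschitz in $z$ and $1$-Lipschitz in $o$. Define $g=O_1$, where
$$O_j=J_{\zeta_{k_j}}\circ J_{\zeta_{k_j-1}}\circ\dots\circ J_{\zeta_{k_{j-1}+1}}\big(2^{-6m_j}O_{j+1}\big).$$
By contraction, these relations determine the numbers $O_j\in[-1,1]$ uniquely. In words, each block returns the sign of its earliest clear outcome. If all its outcomes are small, it returns a strongly damped copy of the output of the block played before it.

For $k$ in block $j$, the Lipschitz constant of $g$ in $\zeta_k$ is at most $64$ if $j=1$, and at most $64\cdot2^{-6m_{j-1}}$ if $j\ge2$. In both cases it is bounded by
$$\alpha_k=2^{6m+6}\,2^{-3m_j}\le2^{6m+6}\rho_k,\tag{4.6}$$
and $\sum\alpha_k<\infty$.

*Step 3: each block undoes its own damping.* We prove by induction that $g_{k_j}=\Phi_j(O_{j+1})$, where $\Phi_j$ is odd and nondecreasing, and
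$$
\Phi_j(o)\ge\min(o,\tfrac14)\ \text{ on }[0,1],\qquad a_j:=\Phi_j(1)\ge\prod_{i=1}^j(1-3e^{-16i})\ge\tfrac12.\tag{4.7}
$$
This holds for $j=0$ with $\Phi_0(o)=o$. Assume it holds for $j-1$.

For $k_{j-1}\le k\le k_j$, $g_k$ is then an odd nondecreasing function of $(\zeta_{k+1},\dots,\zeta_{k_j},o)$, where $o$ stands for $O_{j+1}$. For $k=k_j$ this defines $\Phi_j$. Fix $o\in[0,1]$ and set $v_k=g_k(0,\dots,0,o)$. By the induction hypothesis,
$$v_{k_{j-1}}=\Phi_{j-1}(2^{-6m_j}o)\ge2^{-6m_j}o.$$

For $k$ in block $j$, we have $v_k=\mathcal S_{\nu_k}[h]$ with $h(z)=g_{k-1}(z,0,\dots,0,o)$. This function has three properties.

- If $|z|\le\frac1{32}$, then $J_z$ is the identity, so $h(z)=v_{k-1}$.
- If $\pm z\ge\frac1{16}$, then $O_j=\pm1$ whatever the outcomes of smaller index, so $h(z)=\pm a_{j-1}$.
- By oddness and monotonicity, $2h^e(z)=g_{k-1}(z,0,\dots,0,o)-g_{k-1}(z,0,\dots,0,-o)\ge0$.

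Lemma 4.3 and (4.5) give
$$
v_k\ge a_{j-1}\big(1-e^{-1/(16\nu_k^2)}\big)\tanh\Big(\frac{v_{k-1}}{32\nu_k^2}\Big)\ge\min\big(2v_{k-1},\tfrac14\big).\tag{4.8}
$$
After $6m_j$ steps we reach $v_{k_j-1}\ge\min(o,\frac14)$. One more step gives the first inequality in (4.7).

For $o=1$ we have $v_{k_j-1}\ge\frac14$. The first bound in (4.8), at $k=k_j$, then gives
$$a_j\ge a_{j-1}(1-e^{-64j})\tanh(8j)\ge a_{j-1}(1-3e^{-16j}).$$
This completes the induction.

By Chebyshev's inequality, $\bar\zeta_{k_{j+1}}\ge\frac1{16}$ with probability at least $0.99$. On this event $O_{j+1}=1$, so $g_{k_j}(\bar\zeta_{k_j+1},\dots)=a_j\ge\frac12$. Its expectation is therefore at least $\frac14$, and Lemma 4.4 applies.

*Step 4: the data.* Take $F$ and $G$ as in (4.1). On $\Theta=\ell^1(\mathbb N)$, let
$$
b(t,x,\theta)=\begin{cases}(b_k(t,x))_{k\ge1},&t\le t_0,\\ \theta,&t>t_0,\end{cases}
\qquad W_0(x,\theta)=g\Big(\big(e^{t_0-T}\theta_k/\rho_k\big)_{k\ge1}\Big).
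$$
The map $b$ is $1$-Lipschitz. By (4.6), so is $W_0$ as soon as $T\ge t_0+6m+6$. This holds when $T\ge C_0\mathcal T$, for a universal $C_0$.

By (4.3), $W_0(Z_T)=g(\zeta[Y])$, so (1.2) reduces to (4.4). The two solutions of Lemma 4.4 give different laws to $X$, because $\mathbb E\,\zeta_k[Y]=Y_0$.

Finally, suppose that $\varepsilon=T/(C_0\mathcal T)<1$. Replacing $N_t$ by $N_{\varepsilon t}$ changes $\mathcal E$ into $\mathcal E/\varepsilon$, and so does not increase $\mathcal T$. We carry out the construction for this noise on $[0,C_0\mathcal T]$, and rescale time. ∎

### 4.4. Smaller endogenous variables

At the price of a logarithm, one real variable is enough.

**Theorem 4.6.** *Suppose that $\sum_n\log(n+2)/(1+\mathcal E_n)<\infty$. For every $T>0$, there are data satisfying Hypothesis 3.1, with $\Theta=\mathbb Y=\mathbb R$, for which (1.2) has two strong solutions issued from $0$.*

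*Proof.* Let $K_k=\min(\mathcal E_{m+k}/5,2^{m+k})$ and $\tau_k=2^{12}\log(k+2)/K_k$. Choose $m$ so large that $\sum\tau_k\le T$. At step $k$, use a $(2^{-m-k-1},K_k)$-probe. Then
$$\nu_k^{-2}\ge2^{10}\log(k+2),\qquad\rho_k\ge8^{-m-k}.$$
The drift $b=\sum_k8^{-k}b_k/\rho_k$ is Lipschitz, and gives $\theta_T=\sum_k8^{-k}\zeta_k$.

Take $W_0=V_0(\theta)$, where $V_0(\theta)=\max(-1,\min(2^8\theta,1))$. Then $g_k=V_k(\sum_{l>k}8^{-l}\zeta_l)$ for some odd nondecreasing function $V_k$. Set $a_k=V_k(2^{-8}8^{-k})$, so that $a_0=1$.

Suppose that $a_{k-1}\ge\frac12$. The function $\tilde V(z)=V_{k-1}(8^{-k}z)$ is at least $a_{k-1}$ on $[\frac1{32},\infty)$. We have $a_k=\mathcal S_{\nu_k}[h]$ with $h=\tilde V(\cdot+2^{-8})$. This function satisfies $h^e\ge0$, and $h^o\ge a_{k-1}$ on $[\frac1{16},\infty)$. Moreover,
$$\int_0^{1/16}h^e=\frac12\int_{|z-1/16|\le2^{-8}}\tilde V\ge2^{-9}.$$
Lemma 4.3 gives $a_k\ge a_{k-1}(1-3(k+2)^{-4})$. By induction, $a_k\ge\frac12$ for all $k$.

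By Chebyshev's inequality, $\sum_{l>k}8^{-l}\bar\zeta_l\ge2^{-8}8^{-k}$ with probability at least $0.99$. We conclude by Lemma 4.4. ∎

When the players can push in all directions of a Hilbert space, no amplification is needed and $\theta$ can be removed.

**Proposition 4.7.** *Let $E=\mathbb Y$ be an infinite dimensional Hilbert space, let $N$ be any Wiener process in $E$, and let $T>0$. There is a bounded Lipschitz map $W_0:E\to E$ such that the system*
$$dX_t=Y_t\,dt+dN_t,\qquad X_0=0,\qquad Y_t=\mathbb E_t[W_0(X_T)]$$
*has two strong solutions.*

*Proof.* The covariance of $N$ has finite trace. We can thus find an orthonormal sequence $(f_k)$ with $32\sum_k16^k\sigma(f_{k+1})^2\le T/2$. Let $\chi$ be the projection of $\mathbb R$ onto $[-1,1]$, and set
$$W_0(x)=\sum_{k\ge1}2^{-k}\chi\big(2^{k+3}\langle x,f_{k+1}\rangle/T\big)f_k.$$
Writing $Y=\sum2^{-k}y^kf_k$, the system becomes
$$y^k_t=\mathbb E_t\,\chi\Big(\frac4T\int_0^Ty^{k+1}_s\,ds+\frac{2^{k+3}}T\langle N_T,f_{k+1}\rangle\Big).$$

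Start this recursion from $y^n\equiv1$. The resulting processes decrease, as $n\to\infty$, to a solution. The value of $\chi$ above is $1$ whenever the time average of $y^{k+1}$ is at least $\frac12$ and the noise term is at least $-1$. With $p_k=1-y^k_0$, the inequalities of Markov and Chebyshev give
$$p_k\le4p_{k+1}+2\cdot4^{k+3}\sigma(f_{k+1})^2/T.$$
Since $p_n=0$, we get $p_1\le\frac12$, uniformly in $n$. The limit thus has $Y_0\ne0$, and symmetry provides a second solution. ∎

## 5. Applications to mean field games

### 5.1. Heterogeneous populations

Consider the games (1.1) with $\beta$ bounded, with $W_0,G:L^1\times\Theta\to L^\infty$ bounded and Lipschitz, and with $b$ as in Hypothesis 2.1.

**Corollary 5.1.** *All these games have a unique equilibrium if and only if $\mathcal T=\infty$, where $E=L^1(\mathbb I)$ and $D=L^\infty(\mathbb I)$. If $\lambda$ is not purely atomic, no noise $N$ has this property, even among games with a scalar endogenous variable.*

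*Proof.* Let $\mathbb Y\subset L^\infty$ be the closed span of the ranges of $W_0$ and $G$, which is separable. Sufficiency then follows from Theorem 3.3.

For necessity, choose probes with $f_k\ge0$. The data of Section 4 then have the form (1.1), with $\beta^2=\sum c_kf_k$ up to the time rescaling, and with $W_0$ constant in $\omega$.

If $\lambda$ has a non-atomic part, $\mathcal B_{L^\infty}$ is not totally bounded in $L^1$. Since $\mathcal B_H$ is compact, $\mathcal E(\delta)=\infty$ for small $\delta$, and Theorem 4.6 applies. ∎

### 5.2. Populations made of sectors

This leaves the atomic case, in which we can treat general nonlinear coefficients. Let $w_1\ge w_2\ge\dots>0$ have sum one. Let $E=\mathbb Y$ be the space of sequences in $\mathbb R^d$ with norm $\|x\|=\sum w_i|x^i|$, and let $D=\ell^\infty$.

Sector $i$ receives the shock $N^i=\sigma_iB^i$. The Brownian motions $B^i$ are independent, $\inf\sigma_i>0$, and $\sum w_i\sigma_i<\infty$. Set
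$$\mathcal E_*(\delta)=\inf\Big\{\sum_{i\in I}\sigma_i^{-2}:\ I\subset\mathbb N,\ \sum_{i\notin I}w_i\le\delta\Big\}.$$

**Hypothesis 5.2.** *The components $F^i(t,z,y^i)$, $G^i(t,z,y^i)$ and $W_0^i(z)$ are Borel, and Lipschitz for the norm $|x^i|+\|z\|+|y^i|$, uniformly in $i$ and $t$. The functions $G^i$, $W_0^i$ and $F^i(\cdot,0,0)$ are uniformly bounded. The drift $b$ is as in Hypothesis 2.1.*

This covers coefficients that depend on $(x^i,\theta,m,y^i)$, where $m=\sum w_j\delta_{x^j}$, and are Lipschitz for the distance $\mathcal W_1$. In that case (1.2) is a mean field forward-backward system of the type studied in [3, Section 4], with sector shocks in place of idiosyncratic noise. The dependence on $x^i$ and $y^i$ is not covered by Hypothesis 3.1.

**Theorem 5.3.** *The following statements are equivalent.*

1. $\sum_n(1+\mathcal E_*(2^{-n}))^{-1}=\infty$.
2. *For all $T$ and all data satisfying Hypothesis 5.2, (1.3) has a Lipschitz solution on $[0,T]$.*
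3. *For all $T$, all such data and all initial states, (1.2) has exactly one solution.*

*Proof.* Hypothesis 5.2 implies Hypothesis 2.1, so (2) implies (3) by Proposition 2.4.

To see that (3) implies (1), fix a unit vector $v\in\mathbb R^d$ and $K>\mathcal E(\delta)$. Write the constant sequence $v$ as $\kappa+e$, with $|\kappa|_H^2\le K$ and $\|e\|\le\delta$. The set $I=\{i:|\kappa^i|\ge\frac12\}$ shows that $\mathcal E_*(2\delta)\le4K$. Hence $\mathcal T<\infty$ if (1) fails. The example of Theorem 4.5 then satisfies Hypothesis 5.2, once we set $W_0^i=W_0v$ and replace $y$ by $y^i\cdot v$ in $F^i$.

It remains to prove that (1) implies (2). Below, $c$ and $C$ depend only on the data and on $\inf\sigma_i$.

*Step 1: two Lipschitz constants.* Apply Proposition 2.4 with the equivalent norms $|x^i|+\|z\|$ and $|y^i|+\|y\|$. The Lipschitz constants of the data are uniform in $i$. Thus the solution extends as long as the components $W^i$ are Lipschitz for $|x^i|+\|z\|$, uniformly in $i$. Their constants are at most $C$ on some interval $[T-\tau_0,T]$.

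Let $A_k(t)$ be the Lipschitz constant of $W^k$ in $x^k$ over $[t,T]$. Let $L(t)\ge1$ be the smallest number such that
$$|W^i(r,z+\xi)-W^i(r,z)|\le(L(t)-1)\|\xi\|\qquad\text{for all }i,\ r\ge t,\text{ and }\xi\text{ with }\xi^i=0.$$
It suffices to bound $L$ and $\sup_kA_k$. We shall use Lemma 2.3 with $q(y)=|y^i|$ and $p(\xi)=A_i(t)|\xi^i|+L(t)\|\xi\|$.

Fix $t$ and write $L=L(t)$. Take a set $I$ with $\sum_{j\notin I}w_j\le\delta$, and put
$$K=\sum_{j\in I}\sigma_j^{-2},\qquad\varepsilon=\sqrt{(1+K)\tau}+\delta L\tau.$$
We claim that, if $\varepsilon\le c$, then
$$A_k(t)\le C(\tau^{-1/2}+Lw_k),\tag{5.1}$$
$$L(t)\le L(s)+C\varepsilon L(t)\qquad\text{for }t\le s\le\min(t+\tau,T).\tag{5.2}$$

*Step 2: proof of (5.1).* We may assume $c^2\le\tau_0$, so only starting times $t'\in[t,T-\tau]$ need to be considered. Let $\xi$ have a single nonzero coordinate $\xi^k=u$. Given a characteristic $Z$ starting at time $t'$, set
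$$\tilde Z_r=Z_r+\frac{t'+\tau-r}\tau\,\xi.$$
The two processes meet at time $t'+\tau$. The drift of $\tilde Z$ is $\mathbf b^W(r,\tilde Z_r)+\Delta_r$, where
$$|\Delta^j|\le CLw_k|u|\ \ (j\ne k),\qquad\|\Delta^\theta\|\le Cw_k|u|,\qquad|\Delta^k|\le C\big(A_k(t)+\tau^{-1}\big)|u|.$$

We absorb the coordinates in $I\cup\{k\}$ by Proposition 1.1. The remainder $e$ satisfies $e^k=0$ and $\|e\|\le C(1+\delta L)w_k|u|$. The three estimates in the proof of Lemma 3.2 now bound the Lipschitz constant of $W^k(t')$ in $x^k$ by
$$CL(1+\delta L)\tau w_k+C\tau(1+A_k(t))+C\sqrt\tau\big(\sqrt K\,Lw_k+A_k(t)+\tau^{-1}\big).$$
This is at most $C(\tau^{-1/2}+\varepsilon A_k(t)+\varepsilon Lw_k)$. Taking the supremum over $t'$ gives (5.1), provided $c$ is small.

*Step 3: proof of (5.2).* Fix $i$. The norm is additive over components, so it is enough to treat a vector $\xi$ supported either on $\theta$ or on one coordinate $k\ne i$. Take $\tilde Z=Z+\xi$. The error in the drift satisfies $\|\Delta^\theta\|\le C\|\xi\|$, and $|\Delta^j|\le CL\|\xi\|$ whenever $\xi^j=0$. In the second case, (5.1) also gives
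$$|\Delta^k|\le CL\|\xi\|+C\tau^{-1/2}|\xi^k|.$$
We can therefore write $\Delta=\Delta'+\Delta''$, where
$$\|\Delta'\|_D\le CL\|\xi\|,\qquad\|\Delta''\|\le C\tau^{-1/2}\|\xi\|,\qquad(\Delta'')^i=0.$$

We absorb the coordinates of $\Delta'$ in $I\cup\{i\}$, at a cost $CL\sqrt{(1+K)\tau}\,\|\xi\|$. The remainder has no $i$-th coordinate, and by Lemma 2.3 it contributes at most $CL\tau(\delta L+\tau^{-1/2})\|\xi\|$. The terminal and running terms contribute at most $(L(s)-1+CL\tau)\|\xi\|$. These bounds hold for all starting times in $[t,s]$, and (5.2) follows.

*Step 4: conclusion.* First take $I=\emptyset$ and $\delta=1$. Then (5.2) shows that $L$ is continuous, and (5.1) shows that $\sup_kA_k$ stays bounded as long as $L$ does.

Suppose that $L$ blows up, and choose $t_n$ with $L(t_n)=2^n$. Take $t=t_{n+1}$, $\tau=t_n-t_{n+1}$, $\delta=2^{-n-1}$, and $I$ such that $K\le\mathcal E_*(\delta)+1$. Either $\varepsilon>c$, or (5.2) gives $\varepsilon\ge1/(2C)$. In both cases,
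$$t_n-t_{n+1}\ge\frac{c'}{1+\mathcal E_*(2^{-n-1})}$$
for some $c'>0$ independent of $n$. This contradicts (1). ∎

**Corollary 5.4.** *Suppose that all the $\sigma_i$ are equal, and let $r_k=\sum_{i>k}w_i$. The statements of Theorem 5.3 hold if and only if*
$$\sum_{k\ge1}\frac{\log(1/r_k)}{k^2}=\infty.$$

*Proof.* Here $\mathcal E_*(\delta)$ is proportional to $k(\delta)=\min\{k:r_k\le\delta\}$, and
$$\sum_{n\ge0}\frac1{1+k(2^{-n})}=\sum_{k\ge0}\frac{\#\{n\ge0:2^{-n}\ge r_k\}}{(k+1)(k+2)}.\qquad∎$$

**Example 5.5.** With equal volatilities, geometric masses always give uniqueness, while Pareto or stretched exponential masses do not. For $w_k$ proportional to $\exp(-k/\log^\alpha k)$ at infinity, the criterion holds exactly when $\alpha\le1$.

If $w_i\asymp i^{-p}$ and $\sigma_i=i^q$, with $0\le q<p-1$, it holds exactly when $q\ge\frac12$. It also holds for $\sigma_i^2=1/w_i$ when $\sum\sqrt{w_i}<\infty$. This is the scaling of the Dirichlet–Ferguson diffusion, used in [10] for mean field control.

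### 5.3. Comparison with previous results

When $\mathcal B_D$ is bounded in $H$, the function $\mathcal E$ is bounded and $\mathcal T=\infty$. This is the situation of a non-degenerate additive noise in finite dimension [7, 14]. The next example shows how far beyond it one can go.

**Example 5.6.** Let $E=L^2(\mathbb T^d)$ and $D=H^s(\mathbb T^d)$, with $s>d/2$. Let the Fourier modes of $N$ be independent, with volatilities $\langle k\rangle^{-s}\log^{-\alpha}(2+|k|)$, where $\alpha\ge0$.

Truncating at the frequency where $\langle k\rangle^{-s}\asymp\delta$ gives an upper bound on $\mathcal E(\delta)$. Testing on a single mode of that order gives a matching lower bound, so
$$\mathcal E(\delta)\asymp\log^{2\alpha}(1/\delta)\qquad\text{as }\delta\to0.$$
The noise therefore restores uniqueness for all data exactly when $\alpha\le\frac12$. The Girsanov condition holds only for $\alpha=0$.

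**Remark 5.7.** The results of [8, 12] use a Laplacian in the forward equation, and [12] allows a coloured noise. Consider, on the circle and without reflection,
$$dX=(\partial^2X+F)\,dt+dN,$$
where the modes of $N$ have volatilities $\langle k\rangle^{-\alpha}$ with $\alpha>0$. One scalar endogenous variable is enough to destroy uniqueness for this dynamics.

Indeed, take $D=L^2$ and $E=H^{-2}$. Testing on one mode gives $\mathcal E(\delta)\ge c\,\delta^{-\alpha}$ for small $\delta$, and the functionals $\ell_k$ are bounded in $H^2$. Replace $b_k$ by
$$-\tfrac{\tau_k}2\big(c_k'(t)\langle\ell_k,x\rangle+c_k(t)\langle\partial^2\ell_k,x\rangle\big),$$
which is uniformly Lipschitz on $L^2$. Then (4.3) still holds, with $\zeta_k[Y]$ given by the last expression in (4.2). The proof of Theorem 4.6 now yields two strong solutions, for every $\alpha>0$.
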